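# Optimal Delocalization of the Bottom Singular Vector of Rectangular Random Matrices under Two Moments, with Applications to Gaussian Coordinates and No-gaps Delocalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $N\times n$ matrix with i.i.d. entries of mean zero and finite variance, where $n/N\to y\in(0,1)$, and let $u$ be a unit right singular vector for its smallest singular value. We prove that $\|u\|_\infty\le(1+o(1))\sqrt{2\log n/n}$ with probability tending to one. The constant is attained by Gaussian matrices, and neither symmetry nor a higher moment is required. For heavy-tailed entries, the earlier theorem of Bao, Lee and Xu (2024) gives incompressibility of $u$ but no vanishing bound on its coordinates. As applications, we show that the coordinates of $\sqrt n\,u$ are asymptotically independent standard normal variables, and that $u$ has no-gaps delocalization with the exact Gaussian profile. The proof uses no local law.

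**MSC subject classifications.** Primary 60B20; secondary 15B52, 60F05.

**Keywords.** Delocalization, heavy tails, sample covariance matrix, smallest singular value, self-normalization.

## 1. Introduction

Let $\xi_{ij}$ be independent and identically distributed (i.i.d.) real random variables with mean zero and variance one. Let $N=N(n)$ satisfy $n/N\to y\in(0,1)$. Set
$$X=(x_{ij})=(\xi_{ij}/\sqrt N)_{i\le N,\,j\le n}\qquad\text{and}\qquad\lambda(X)=\min_{|v|=1}|Xv|^2,$$
where $|\cdot|$ is the Euclidean norm. A minimizer $u$ is called a bottom singular vector, and $w=Xu/|Xu|$ is the corresponding left singular vector. Thus $u$ is the last principal component of the sample covariance matrix $X^\top X$.

The eigenvalue $\lambda(X)$ is remarkably insensitive to heavy tails. Bai and Yin (1993) proved that $\lambda(X)\to(1-\sqrt y)^2$ under a finite fourth moment, and Tikhomirov (2015) showed that two moments suffice. For symmetric entries with tail index $\alpha$, Bao, Lee and Xu (2023) found Tracy–Widom fluctuations when $\alpha>8/3$ and Gaussian fluctuations when $2<\alpha<8/3$. In contrast, for $\alpha<4$ the top of the spectrum is governed by the few largest entries (Auffinger, Ben Arous and Péché, 2009).

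Much less is known about the vector $u$. For Gaussian entries it is uniform on the sphere, so
$$\sqrt{n/(2\log n)}\,\|u\|_\infty\longrightarrow1\quad\text{in probability}.\tag{1.1}$$
Two notions describe how far this flatness persists. Sup-norm delocalization, introduced by Erdős, Schlein and Yau (2009), bounds each coordinate from above. No-gaps delocalization, introduced by Rudelson and Vershynin (2016), bounds from below the mass of every set of $\varepsilon n$ coordinates.

For entries with subexponential tails, Wang (2012) and Pillai and Yin (2014) obtained $\|u\|_\infty\le n^{-1/2+o(1)}$. Bloemendal et al. (2016) proved asymptotic normality of the coordinates when all moments exist. Ma and Misiakiewicz (2026) treated dependent coordinates under a concentration hypothesis on quadratic forms. For Wigner matrices, Benigni and Lopatto (2022) found the optimal order and constant under subexponential tails, and Aggarwal (2019) proved delocalization in the bulk under $2+\varepsilon$ moments. All of these results rest on local laws.

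The closest work to ours is that of Bao, Lee and Xu (2024). They considered symmetric entries with $\mathbb P(|\xi_{11}|>t)\asymp t^{-\alpha}$. For $\alpha<2$ they showed that most of the mass of $u$ lies on $O(n/\log n)$ coordinates. For $\alpha>2$ they showed that, for some constants $\varepsilon,\delta>0$,
$$\min_{|S|\ge(1-\varepsilon)n}|u_S|\ge\delta\tag{1.2}$$
with probability $1-O(n^{-K})$ for every $K$. Observe that (1.2) still allows a single coordinate of constant size. They also left no-gaps delocalization open. To our knowledge, neither notion of delocalization had been established for $2<\alpha<4$.

The present paper establishes both under a finite variance alone, with the Gaussian constants. The reason that large entries do no harm is that a coordinate of $u$ behaves like a self-normalized sum. Write $X=(c,Y)$, where $c$ is the first column, and let $v$ be the bottom singular vector of $Y$. Heuristically,
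$$u_1\approx-\frac{\sum_ic_i(Yv)_i}{(1-\sqrt y)\sum_ic_i^2-\lambda(X)}.\tag{1.3}$$
A large entry inflates the denominator along with the numerator, as it does in Student's statistic (see Jing, Shao and Wang, 2003). The difficulty is that the weights $(Yv)_i$ form a left singular vector, whose delocalization is part of the problem. We break this circle by an induction on the number of deleted rows and columns.

Section 2 states the main theorem. Section 3 applies it to the distribution of the coordinates and to no-gaps delocalization. Section 4 derives the theorems from four propositions. These are proved in Appendix A, with two auxiliary lemmas in Appendix B.

## 2. Main Results

Throughout, the law of $\xi_{11}$ does not depend on $n$, and
$$\mathbb E\xi_{11}=0,\qquad\mathbb E\xi_{11}^2=1,\qquad n/N\to y\in(0,1).\tag{2.1}$$
Define
$$\ell=1-\sqrt y,\qquad\theta=\sqrt y\,\ell,\qquad\beta=\min\{\sqrt y,1/2\},\qquad c_y=\frac1{4\beta(1-\beta)}.$$
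In particular, $c_y=1$ when $y\ge1/4$.

**Theorem 2.1.** *Assume (2.1) and let $\varepsilon>0$. With probability tending to one, every bottom singular vector $u$ and its left singular vector $w$ satisfy*
$$\|u\|_\infty^2\le(2+\varepsilon)\frac{\log n}n\qquad\text{and}\qquad\|w\|_\infty^2\le(2c_y+\varepsilon)\frac{\log N}N.\tag{2.2}$$

**Remark 2.1.** By (1.1), the constant 2 in the first bound cannot be lowered. The same is true of the second bound when $y\ge1/4$. We do not prove a matching lower bound for every entry law, nor that $c_y$ is optimal for $y<1/4$.

The proof has three ingredients.

1. The normalized trace of the resolvent stays bounded up to distance $\log n/n$ from $\lambda(X)$. The use of this trace near the edge is related to the barrier method of Srivastava and Vershynin (2013) and Chafaï and Tikhomirov (2018).
2. A given set of rows and columns can be slightly enlarged so that the large entries joining it to the rest of the matrix have small norm. Regularization by deletion appears in Tikhomirov (2015) and Rebrova and Vershynin (2018). Conditioning on the positions of large entries appears in Tikhomirov (2016) and Aggarwal (2019).
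3. Stability of $\lambda(X)$ under the deletion of $Ls$ rows and columns, for a large constant $L$, implies better stability under the deletion of $s$ of them. This can be iterated from a trivial bound at $s=n^{1/20}$ down to $s\approx\log n$.

## 3. Applications to the Profile of the Bottom Singular Vector

In this section $u$ is drawn uniformly, given $X$, from the unit sphere of the eigenspace of $\lambda(X)$. When the eigenvalue is simple, this only attaches a random sign.

### 3.1. Asymptotic normality of the coordinates

**Theorem 3.1.** *Assume (2.1). Then $\lambda(X)$ is simple with probability tending to one, and for every fixed $k$,*
$$\sqrt n\,(u_1,\dots,u_k)\xrightarrow{d}N(0,\mathrm{Id}_k).$$

Hence the eigenvector is universal even for $2<\alpha<8/3$, where the eigenvalue no longer follows the Tracy–Widom law.

### 3.2. No-gaps delocalization

**Corollary 3.1.** *Assume (2.1). The empirical distribution of $\sqrt n\,u_1,\dots,\sqrt n\,u_n$ converges weakly in probability to the standard normal law $\Phi$. For each fixed $\varepsilon\in(0,1)$,*
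$$\min_{|S|\ge\varepsilon n}|u_S|^2\longrightarrow\int_{-a}^az^2\,d\Phi(z)\quad\text{in probability},\qquad a=\Phi^{-1}\Big(\frac{1+\varepsilon}2\Big).\tag{3.1}$$

**Remark 3.1.** The limit in (3.1) is positive, and it is asymptotic to $\pi\varepsilon^3/6$ as $\varepsilon\to0$. This answers the question of Bao, Lee and Xu (2024) for each fixed $\varepsilon$. Unlike their bound (1.2), it comes with no rate for the exceptional probability. Their localization theorem shows that (3.1) fails for $\alpha<2$, so the moment exponent in (2.1) cannot be reduced.

## 4. Proofs

We write $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$ for the operator and Hilbert–Schmidt norms. A scalar added to a matrix stands for that multiple of the identity. The following published results will be used.

**(T1)** (Tikhomirov, 2015, Theorem 1; Bai and Silverstein, 2010, Theorem 3.6.) Under (2.1), $\lambda(X)\to\ell^2$ in probability. The spectral distribution of $X^\top X$ converges in probability, in Kolmogorov distance, to the law $\rho$ with density
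$$(2\pi yx)^{-1}\sqrt{(x-\ell^2)\big((1+\sqrt y)^2-x\big)}.$$

**(T2)** (Tikhomirov, 2016, Theorem 1.) For a nondegenerate law and $a>1$, there is $c>0$ with the following property. For large $N'\ge an'$, an $N'\times n'$ matrix with i.i.d. entries of that law has smallest singular value at least $c\sqrt{N'}$ with probability at least $1-e^{-cN'}$.

**(T3)** (Talagrand, 1996, Theorem 6.6.) Let $F$ be a convex 1-Lipschitz function of independent variables, each confined to an interval of length $b$. Then $\mathbb P(|F-\operatorname{Med}F|\ge bx)\le4e^{-x^2/4}$ for $x>0$.

**(T4)** (Klein and Rio, 2005, Theorem 1.1.) Let $\zeta_i$ be independent centered vectors with $|\zeta_i|\le b$. Put $F=|\sum\zeta_i|$ and $\sigma^2=\sup_{|a|=1}\sum\mathbb E\langle a,\zeta_i\rangle^2$. Then
$$\mathbb P(F\ge\mathbb EF+x)\le\exp\Big\{-\frac{x^2}{2\sigma^2+4b\,\mathbb EF+3bx}\Big\}.$$
Consequently, for $r,\eta>0$, with probability at least $1-e^{-r}$,
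$$F\le(1+\eta)\mathbb EF+\sqrt{2r}\,\sigma+(3+1/\eta)br.$$

Elementary calculation gives
$$1-\ell^2-y=2\theta,\qquad y\ell^2=\theta^2,\qquad1+\frac y\theta=\frac1\ell,\qquad\int\frac{d\rho(x)}{x-\ell^2}=\frac1\theta.\tag{4.1}$$
For $\kappa>0$ put
$$f_\kappa(x)=\frac{\mathbf 1(x\ge\ell^2+\kappa)}{x-\ell^2+\kappa}.$$
Then $\int f_\kappa\,d\rho\uparrow1/\theta$ as $\kappa\downarrow0$.

### 4.1. Proof of Theorem 2.1

A *line* is a row or a column. A *minor of order $s$* is obtained from $X$ by deleting at most $s$ prescribed lines. For a submatrix $Z$ with $n'$ columns and $\lambda<\lambda(Z)$, define
$$G_Z(\lambda)=(Z^\top Z-\lambda)^{-1},\qquad Q_Z(\lambda)=ZG_Z(\lambda)Z^\top,\qquad m_Z(\lambda)=\frac{\operatorname{tr}G_Z(\lambda)}{n'},$$
$$\Theta_Z(\lambda)=1-\lambda-\frac{\operatorname{tr}Q_Z(\lambda)}N=1-\lambda-\frac{n'}N\big(1+\lambda m_Z(\lambda)\big).$$
The first three quantities increase with $\lambda$, and $\Theta_Z$ decreases. Completing the square gives, for any vector $z$,
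$$\min_v\big\{|z+Zv|^2-\lambda|v|^2\big\}=z^\top\big(1-Q_Z(\lambda)\big)z.\tag{4.2}$$

Below, $s$ is an integer with $\log n\le s\le n^{1/15}$. Every assertion is for large $n$. The threshold may depend on the constants declared fixed, but not on $s$, the minor or the index sets. The next four propositions are proved in Appendix A.

**Proposition 4.1.** *There are constants $D\ge1$ and $\theta_0\in(0,1)$ with the following property. Fix $\delta,h>0$, and let $Z$ be a minor of order $\sqrt n$. With probability at least $1-e^{-hs}$, we have $\lambda(Z)\le2$, and $\lambda=\lambda(Z)-s/n$ satisfies*
$$\lambda>0,\qquad m_Z(\lambda)\le D,\qquad\Theta_Z(\lambda)\ge\theta_0,\qquad m_Z(\lambda)\big(\Theta_Z(\lambda)+\delta\big)\ge1.$$

Given a set $I$ of rows and a set $J$ of columns of $Z$, we list them first and write
$$Z=\begin{pmatrix}W&R\\B&Y\end{pmatrix},\qquad k=|I|+|J|.$$
We call $Y$ the *core*.

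**Proposition 4.2.** *Let $Z$ be a minor of order $n^{1/15}$, and let $I_0,J_0$ be prescribed sets of rows and columns. There are random sets $I\supset I_0$, $J\supset J_0$ and a $\sigma$-field $\mathcal F$ such that $I,J$ are $\mathcal F$-measurable and, given $\mathcal F$, the entries of $Y$ are i.i.d. with their original law. Moreover, fix $\delta\in(0,1]$ and $h>0$. If $|I_0|+|J_0|\le s$, there is an event $\mathcal E\in\mathcal F$ of probability at least $1-e^{-hs}$ on which*
$$k\le|I_0|+|J_0|+2\delta s.$$

**Proposition 4.3.** *The event $\mathcal E$ can be chosen so that the following statements hold on it, with probabilities conditional on $\mathcal F$. Fix $\delta\in(0,1)$.*

*(i) Let $M$ be a positive semidefinite function of $Y$ whose norm is at most a fixed constant. With probability at least $1-\exp(-n^{1/5})$,*
$$\|B^\top MB-N^{-1}\operatorname{tr}M\|\le\delta.$$
*The same holds with $R^\top$ in place of $B$.*

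*(ii) Let $s\le q\le n^{1/15}$ with $q$ an integer, let $0<r\le q$, and let $K>0$. Let $A_1,A_2$ be matrix functions of $Y$ with equally many rows. Suppose that the law of each $A_i^\top A_i$ is invariant under permutations of its index set, and that*
$$\mathbb P\big(\|(A_i^\top A_i)_{SS}\|>K\mid\mathcal F\big)\le e^{-q}\qquad\text{whenever }|S|\le q.$$
*Then, with probability at least $1-(12/\delta)^k(e^{-r}+C_0Ne^{-q})$,*
$$\|(A_1B,\ A_2R^\top)\|\le(1+\delta)\frac{\max_i\|A_i\|_{\rm HS}+\sqrt{2r}\max_i\|A_i\|}{\sqrt N}+\gamma_n\sqrt K.\tag{4.3}$$
*Here $C_0$ is absolute, and $\gamma_n\to0$ does not depend on $K$, $q$, $r$ or the $A_i$.*

**Proposition 4.4.** *There is a constant $A\ge3$ with the following property. Put $t_s=A(s+s^{30}n^{-1/2})$ and $\theta_1=\theta_0/2$. Let $Z$ be a minor of order $s$, and let $|I_0|+|J_0|\le s$. With probability at least $1-e^{-s}$,*
$$|(Zv)_{I_0}|^2+\theta_1|v_{J_0}|^2\le|Zv|^2-\big(\lambda(Z)-t_s/n\big)|v|^2\quad\text{for all }v.\tag{4.4}$$
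*If $s\le n^{1/20}$, then with the same probability the core satisfies $|\lambda(Z)-\lambda(Y)|\le t_s/n$.*

For $t>0$ and $\lambda=\lambda(Z)-t/n$, the right side of (4.4) is at most $\max(1,t_s/t)\,v^\top(Z^\top Z-\lambda)v$. Hence (4.4) implies
$$\|Q_Z(\lambda)_{I_0I_0}\|\le\max(1,t_s/t),\qquad\|G_Z(\lambda)_{J_0J_0}\|\le\theta_1^{-1}\max(1,t_s/t).\tag{4.5}$$

We now prove the theorem. Fix a small $\delta>0$. In this proof $C$ depends only on $y$. Put
$$s=\lceil\log n\rceil,\qquad q=4s,\qquad T=t_q\le5A\log n,\qquad\Lambda=\delta^{-2}.$$
By (T1), there is an event $\Omega$ with $\mathbb P(\Omega)\to1$ on which both errors in (T1) are bounded by a deterministic $o(1)$.

Apply Proposition 4.2 to $Z=X$, starting from a single prescribed line. Choose its first constant so small that $(12/\delta)^k\le n^{\delta/2}$, and take $h=2$. We work on $\Omega$ and discard events of total probability $O(n^{-1-\delta/2})$.

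*Step 1. The spectrum of the core.* Write $\lambda=\lambda(X)$ and $\lambda^\circ=\lambda(Y)-s/n$. Proposition 4.4 at level $q$ gives
$$|\lambda-\lambda(Y)|\le T/n.\tag{4.6}$$
So $\lambda(Y)=\ell^2+o(1)$. By interlacing, the spectral distribution of $Y^\top Y$ is within $o(1)$ of $\rho$.

Apply Proposition 4.1 to $Y$, letting its parameter $\delta$ tend to zero slowly. By (4.1), its last inequality reads $(\theta m_Y(\lambda^\circ)-1)^2\le o(1)$. Therefore
$$m_Y(\lambda^\circ)=1/\theta+o(1),\qquad N^{-1}\operatorname{tr}Q_Y(\lambda^\circ)=1-\ell^2-\theta+o(1).\tag{4.7}$$

Let $\Pi$ be the spectral projection of $Y^\top Y$ onto the eigenvalues at most $\lambda(Y)+\Lambda^2T/n$, and let $d$ be its rank. Let $H$ be the inverse of $Y^\top Y-\lambda$ on the range of $1-\Pi$, extended by zero. Choose $\kappa$ with
$$\int f_\kappa\,d\rho\ge\frac1\theta-\frac{\delta^6}{10A},$$
and put $M=f_\kappa(Y^\top Y)$. We have
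$$\operatorname{tr}G_Y(\lambda^\circ)\ge\operatorname{tr}M+\frac{dn}{\Lambda^2T+s}.$$
Together with (4.7), this yields
$$d\le\delta^2\log n.\tag{4.8}$$

*Step 2. Three estimates for $B$ and $R$.* Put $\lambda'=\lambda(Y)-\Lambda T/n$. By (4.6),
$$H\preceq\frac\Lambda{\Lambda-1}G_Y(\lambda').$$
Apply Proposition 4.3(ii) with $A_1=Q_Y(\lambda')^{1/2}$, $A_2=0$ and $r=q$. Its hypothesis holds with $K=1$, by (4.5) applied to $Y$ at level $q$. We have $\|Q_Y(\lambda')\|\le1+2n/(\Lambda T)$, and its trace is at most that of $Q_Y(\lambda^\circ)$. Hence (4.7) gives
$$\|B^\top YHY^\top B\|\le1-\ell^2-\theta+C\delta.$$
Proposition 4.3(i) for the identity matrix gives $B^\top B\succeq1-2\delta$. Thus
$$B^\top(1-YHY^\top)B-\lambda\succeq(1-C\delta)\theta.\tag{4.9}$$

Next, $H\succeq M$. Proposition 4.3(i) and (4.1) give
$$1+RHR^\top\succeq(1-C\delta)/\ell.\tag{4.10}$$

Finally, apply Proposition 4.3(ii) with
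$$A_1=-\Pi Y^\top/\ell,\qquad A_2=\Pi,\qquad r=(1+\delta)\log n.$$
For a unit vector in the range of $\Pi$, the right side of (4.4), applied to $Y$ at level $q$, is at most $(\Lambda^2+1)T/n$. So the hypothesis holds with $K=O(\log n/n)$. Also $\|A_i\|\le1+o(1)$, and $\|A_i\|_{\rm HS}\le2\delta\sqrt{\log n}$ by (4.8). We obtain
$$\|(-\Pi Y^\top B/\ell,\ \Pi R^\top)\|\le(1+C\delta)\sqrt{2\log n/N}.\tag{4.11}$$
This last estimate fails with probability $O(n^{-1-\delta/2})$. All the other exceptional probabilities above are $O(n^{-2})$.

*Step 3. An identity for the singular vector.* Write $u=(x,v)$ with $x=u_J$, and put
$$p=Wx+Rv=\sqrt\lambda\,w_I,\qquad a=R^\top p,\qquad b=Y^\top Bx.$$
The equation $X^\top Xu=\lambda u$ splits into
$$W^\top p+B^\top(Bx+Yv)=\lambda x,\qquad(Y^\top Y-\lambda)v=-(a+b).$$
The second equation gives $v=\Pi v-H(a+b)$. Take the inner product of the first with $x$, and use $\langle p,Wx\rangle=|p|^2-\langle a,v\rangle$. We get
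$$|p|^2+|Bx|^2-\lambda|x|^2=\langle a-b,v\rangle=\langle\Pi(a-b),v\rangle-a^\top Ha+b^\top Hb.$$
The block $W$, which holds the largest entries, has disappeared. Since $|v|\le1$,
$$p^\top(1+RHR^\top)p+x^\top\big(B^\top(1-YHY^\top)B-\lambda\big)x\le|\Pi(a-b)|.$$
Bound the left side by (4.9) and (4.10). Bound the right side by applying (4.11) to the vector $(\ell x,p)$. Since $\sqrt\lambda=\ell+o(1)$, we arrive at
$$\sqrt y\,|u_J|^2+|w_I|^2\le(1+C\delta)\sqrt{\frac{2\log n}N}\,\big(|u_J|^2+|w_I|^2\big)^{1/2}.\tag{4.12}$$

Let $V=|u_J|^2+|w_I|^2$. The left side of (4.12) is at least $\sqrt y\,V$, so
$$|u_J|^2\le(1+C\delta)^2\,\frac{2\log n}{yN}.$$
It is also at least $\beta V+(1-\beta)|w_I|^2\ge2\sqrt{\beta(1-\beta)V}\,|w_I|$, so
$$|w_I|^2\le(1+C\delta)^2\,\frac{2c_y\log n}N.$$
The starting line belongs to $I$ or $J$. A union bound over the $N+n$ starting lines now gives (2.2), because $\delta$ is arbitrary. $\square$

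### 4.2. Proof of Theorem 3.1

Write $X=(c,Y)$ and $\lambda=\lambda(X)$. Let $\mu_1\le\mu_2\le\cdots$ and $v_1,v_2,\dots$ be the eigenvalues and orthonormal eigenvectors of $Y^\top Y$. Draw $v_1$ uniformly from the unit sphere of its eigenspace, independently of $c$. Put
$$g_l=\langle c,Yv_l\rangle,\qquad\zeta_n=\sqrt n\,g_1/\theta.$$
Theorem 2.1, applied to $Y$, gives $\|Yv_1\|_\infty\to0$ in probability. Also $|Yv_1|^2\to\ell^2$. By Lindeberg's theorem, the conditional law of $\zeta_n$ given $(Y,v_1)$ converges in probability to $N(0,1)$.

In particular, $g_1\ne0$ with probability tending to one. On this event $(0,v_1)$ is not an eigenvector of $X^\top X$, so $\Delta:=\mu_1-\lambda>0$. By interlacing, $\lambda$ is then simple. The eigenvalue equation gives
$$u=u_1\Big(1,-\sum_l\frac{g_lv_l}{\mu_l-\lambda}\Big),\qquad\sum_l\frac{g_l^2}{\mu_l-\lambda}=|c|^2-\lambda,\qquad\frac1{u_1^2}=1+\sum_l\frac{g_l^2}{(\mu_l-\lambda)^2}.\tag{4.13}$$

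With probability tending to one, the terms with $\mu_l\ge\ell^2+\kappa$ contribute at least $c^\top Yf_\kappa(Y^\top Y)Y^\top c$ to the middle sum. By Lemma B.1 and (T1), this quantity converges in probability to $y\int xf_\kappa\,d\rho$. By (4.1), the limit tends to $1-\ell^2-\theta$ as $\kappa\to0$. Given $\delta>0$, we can therefore choose $\kappa$ so that, with probability tending to one,
$$\sum_{\mu_l<\ell^2+\kappa}\frac{g_l^2}{\mu_l-\lambda}\le\theta+\delta,\qquad\frac1{u_1^2}\le1+\frac4\kappa+\frac{\theta+\delta}\Delta.$$
By (T1), $\Delta\to0$ in probability. Hence
$$a_n:=\frac\Delta{\theta u_1^2}\le1+o_P(1),\qquad b_n:=\frac{g_1^2}{\theta\Delta}\le1+o_P(1),\qquad\zeta_n^2=a_nb_n\,nu_1^2.$$

It follows that $V_n=\min(nu_1^2,\zeta_n^2)$ equals $\zeta_n^2-o_P(1)$. Fatou's lemma gives $\liminf\mathbb EV_n\ge1$. But $\mathbb E\,nu_1^2=1$ by exchangeability. Thus $nu_1^2-\zeta_n^2\to0$ in probability, and consequently $a_n\to1$ and $b_n\to1$ in probability.

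By (4.13), $\langle u,(0,v_1)\rangle=-u_1g_1/\Delta$, and its square is $b_n/a_n$. If $\sigma$ denotes its sign, then
$$|\sigma u-(0,v_1)|\to0,\qquad\sigma\sqrt n\,u_1+\zeta_n\to0\qquad\text{in probability}.$$
The vector $\sigma u-(0,v_1)$ is bounded, and its coordinates $2,\dots,n$ are exchangeable. So each of these coordinates is $o(n^{-1/2})$ in $L^2$. Therefore $\sigma\sqrt n(u_1,\dots,u_k)$ differs by $o_P(1)$ from the vector formed by $-\zeta_n$ and the first $k-1$ coordinates of $\sqrt n\,v_1$.

Induction on $k$, applied to $Y$, and the conditional normality of $\zeta_n$ show that this vector converges to $N(0,\mathrm{Id}_k)$. Finally, $u$ has the law of $\sigma u$ multiplied by an independent random sign. $\square$

### 4.3. Proof of Corollary 3.1

Let $\varphi$ be bounded and continuous. By exchangeability and Theorem 3.1 with $k=2$, the average $n^{-1}\sum_j\varphi(\sqrt n\,u_j)$ has mean tending to $\int\varphi\,d\Phi$ and variance tending to zero. This proves the first assertion.

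The minimum in (3.1) is the integral over $[0,\lceil\varepsilon n\rceil/n]$ of the empirical quantile function of the numbers $nu_j^2$. These monotone functions converge in probability, at every point of $(0,1)$, to the quantile function of $\chi_1^2$. Since $\varepsilon<1$, the integrals converge as well. $\square$

## Appendix A. Proofs of Propositions

### A.1. Proof of Proposition 4.1

Each column of $Z$ has squared norm at most 2 with probability at least $1/2$. So $\mathbb P(\lambda(Z)>2)\le2^{-n/2}$. By (T2), there is $c_0\in(0,1)$ such that $\lambda(Z)\ge c_0$ with probability at least $1-e^{-c_0n}$. Put
$$D=\frac8{yc_0},\qquad\theta_0=\frac1{2D}.$$
We may assume $\delta\le\theta_0$, and we drop the subscript $Z$.

We claim that, with probability at least $1-e^{-hs}/2$, no $\lambda\in[0,2]$ satisfies
$$\lambda\le\lambda(Z)-s/n,\qquad m(\lambda)\le D,\qquad m(\lambda)\big(\Theta(\lambda)+\delta\big)<1.\tag{A.1}$$

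The proposition follows from the claim. Indeed, suppose $m(\lambda(Z)-s/n)>D$. Since $m(c_0/2)\le2/c_0<D$, there is $\lambda$ between $c_0/2$ and $\lambda(Z)-s/n$ with $m(\lambda)=D$. There $\Theta(\lambda)\le1-(y/2)(c_0/2)D=-1$, so (A.1) holds, a contradiction. Hence $m\le D$ at $\lambda(Z)-s/n$. The claim then gives $m(\Theta+\delta)\ge1$ at this point, and so $\Theta\ge1/D-\delta\ge\theta_0$.

To prove the claim, note that $|\Theta'|\le4n^2$ on the range in (A.1). Rounding $\lambda$ down to a multiple of $n^{-3}$ therefore preserves (A.1), with $\delta/2$ in place of $\delta$. There are at most $e^{4s}$ such multiples. It thus suffices to show, for each fixed $\delta$ and each deterministic $\lambda\in[0,2]$, that the event $\mathcal H$ in (A.1) has probability at most $e^{-(h+5)s}$.

Call column $j$ *atypical* if $1/G_{jj}\ge\Theta+\delta/2$. The average of the positive numbers $G_{jj}$ is $m$. So at least a proportion $\delta/5$ of them are at most $(1+\delta/4)m$. On $\mathcal H$, these columns are atypical. This is clear if $\Theta+\delta\le0$, and otherwise
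$$1/G_{jj}\ge(1-\delta/4)(\Theta+\delta)\ge\Theta+\delta/2,$$
because $\Theta\le1$. Let $S$ be a prescribed set of $k=\lfloor\delta s/12\rfloor$ columns. By exchangeability,
$$(\delta/6)^k\,\mathbb P(\mathcal H)\le\mathbb P(\mathcal H,\ \text{all columns in }S\text{ are atypical}).\tag{A.2}$$

Delete the columns in $S$ to obtain $Z'$, and put $Q'=Q_{Z'}(\lambda)$. On $\mathcal H$, interlacing gives $\lambda(Z')\ge\lambda+s/n$ and
$$\|Q'\|\le3n/s,\qquad\operatorname{tr}Q'\le(1+2D)N,\qquad0\le\operatorname{tr}Q-\operatorname{tr}Q'\le3kn/s\le\delta N/4.$$
Now $1/G_{jj}$ is the minimum of $v^\top(Z^\top Z-\lambda)v$ subject to $v_j=1$. Restrict $v$ to vanish on $S\setminus\{j\}$ and use (4.2). For the $j$th column $c_j$, this gives
$$1/G_{jj}\le c_j^\top(1-Q')c_j-\lambda.$$
An atypical column in $S$ must therefore satisfy
$$c_j^\top(1-Q')c_j\ge N^{-1}\operatorname{tr}(1-Q')+\delta/4.$$
Given $Z'$, these $k$ events are independent. When $Q'$ obeys the above norm and trace bounds, Lemma B.1 shows that each has probability at most $p_n$, where $p_n\to0$ uniformly in $s\ge\log n$. By (A.2),
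$$\mathbb P(\mathcal H)\le(6p_n/\delta)^k\le e^{-(h+5)s}.\qquad\square$$

### A.2. Proof of Proposition 4.2

Put $\tau=n^{-1/8}$, and call an entry $x$ *heavy* if $|x|>\tau$. Let $\mu=\mathbb E[x\mid|x|\le\tau]$. Define $x^\sharp=x$ for heavy entries and $x^\sharp=\mu$ otherwise, and put $x^\flat=x-x^\sharp$. By (2.1),
$$\mathbb Ex^\sharp=0,\qquad|\mu|\le\frac2{N\tau},\qquad\sigma_n^2:=N\,\mathbb E(x^\sharp)^2\to0,\qquad\omega_n:=N\operatorname{Var}(x\mid|x|\le\tau)\to1.$$
Set $\epsilon=\sigma_n^{1/2}+n^{-1/10}$. Then $\epsilon\to0$ and $\sigma_n^2\le\epsilon^4$.

*The construction.* Initially the lines in $I_0$ and $J_0$ are *selected*. We process the selected lines one at a time, in a fixed order of priority, until none is left unprocessed. We describe the step for a column; rows are treated in the same way.

Reveal the values $z_i=x_{ij}^\sharp$ in the rows that are not yet selected. None of them has been revealed before. A *collision* is a heavy entry in one of these rows in which a previously processed column also has a heavy entry. Let $\nu\ge1$ be the least integer such that, with $b=\epsilon/\sqrt\nu$,
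$$\sum_i\min(z_i^2/b^2,1)<\nu,\qquad\Big|\sum_iz_i\mathbf 1(|z_i|\le b)\Big|\le\epsilon\sqrt\nu,\qquad\#\{\text{collisions}\}<\nu.\tag{A.3}$$
Such an integer exists, since every $\nu>N$ qualifies. Select all rows that have $|z_i|>b$ or a collision. There are at most $2(\nu-1)$ of them. The entries left in unselected rows satisfy
$$\sum z_i^2\le\epsilon^2,\qquad\Big|\sum z_i\Big|\le2\epsilon\sqrt\nu.\tag{A.4}$$
In particular, at most $\tau^{-2}$ of them are heavy.

Let $I,J$ be the final selected sets. Let $\mathcal F$ be generated by $I,J$ and the values $x_{ij}^\sharp$ with $i\in I$ or $j\in J$. The event that $(I,J)$ equals a given pair depends only on the values $x^\sharp$ in the lines of that pair. Hence, given $\mathcal F$, the core has i.i.d. entries of the original law.

For the same reason, given $\mathcal F$, the entries of $B^\flat$ and $R^\flat$ are independent of each other and of $Y$. They are centered, and each lies in an interval of length $2\tau$. They vanish at heavy positions and have variance $\omega_n/N$ elsewhere.

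*The size of the selected set.* Consider one of the first $3s$ steps, conditionally on the past. We bound the probability that a given integer $j$, used in place of $\nu$, violates (A.3).

- The summands in the first condition lie in $[0,1]$ and have total mean at most $j\epsilon^2$. By Chernoff's bound, it fails with probability at most $(e\epsilon^2)^j$.
- For the second, put $\eta_i=z_i\mathbf 1(|z_i|\le b)/b\in[-1,1]$. Both $\sum|\mathbb E\eta_i|$ and $\sum\mathbb E\eta_i^2$ are at most $j\epsilon^2$. Use $e^{\pm a\eta}\le1\pm a\eta+e^a\eta^2$ with $e^a=\epsilon^{-2}$. This gives $\mathbb P(|\sum\eta_i|>j)\le2(e^2\epsilon^2)^j$.
- At most $3s\tau^{-2}$ positions can produce a collision. Each is heavy with probability at most $1/(N\tau^2)$. So the third condition fails with probability at most $(3s\tau^{-4}/N)^j$.

Thus $\mathbb P(\nu>j\mid\text{past})\le\pi_n^j$ for all $j\ge1$, where $\pi_n\to0$. For any fixed $a$, it follows that $\mathbb E[e^{a(\nu-1)}\mid\text{past}]\le2$.

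Let $\nu_1,\nu_2,\dots$ be the successive values of $\nu$, with $\nu_l=1$ after termination. Define
$$\mathcal E=\Big\{\sum_{l\le3s}(\nu_l-1)\le\delta s\Big\}.$$
Then $\mathbb P(\mathcal E^c)\le2^{3s}e^{-a\delta s}\le e^{-hs}$ for $a$ large. On $\mathcal E$, the first $3s$ steps leave at most $|I_0|+|J_0|+2\delta s\le3s$ lines selected. The process has therefore terminated, and the proposition follows. $\square$

### A.3. Proof of Proposition 4.3

We first show that, on $\mathcal E$,
$$\|B^\sharp\|\le2\epsilon,\qquad|(B^\sharp)^\top\mathbf 1|\le8\epsilon\sqrt s,\tag{A.5}$$
where $\mathbf 1$ is the vector of ones. The same bounds then hold for $(R^\sharp)^\top$.

Let $\widehat B$ be the matrix whose $j$th column, for $j\in J$, consists of the entries in (A.4), with zeros in the other rows. By the collision rule, no row of $\widehat B$ has two heavy entries. So its heavy part has norm at most $\epsilon$. The remaining part has norm at most $|\mu|\sqrt{3Ns}\le\epsilon$.

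The values $\nu_l$ of the processed lines sum to at most $4s$. Hence (A.4) gives $|\widehat B^\top\mathbf 1|\le4\epsilon\sqrt s$. The matrix $B^\sharp$ is obtained by deleting at most $3s$ rows of $\widehat B$. This changes the vector of column sums by at most $2\epsilon\sqrt{3s}$ in norm, which proves (A.5).

*Proof of (i).* Condition also on $Y$, and fix a unit vector $a$. The function $F=|M^{1/2}B^\flat a|$ is convex and $\|M\|^{1/2}$-Lipschitz in the entries of $B^\flat$. Each column of $B$ has at most $\tau^{-2}$ heavy entries, so
$$\mathbb EF^2=N^{-1}\operatorname{tr}M+o(1).$$
By (T3), the median of $F$ is within $O(\tau)$ of $(\mathbb EF^2)^{1/2}$. Moreover, $F$ is within $n^{-1/100}$ of its median, except with probability $4\exp(-cn^{0.23})$. By (A.5), replacing $B^\flat$ by $B$ changes $F$ by $O(\epsilon)$.

The norm of a symmetric matrix is at most twice the maximum of its absolute quadratic form over a $1/4$-net of the sphere. Such a net has at most $9^{3s}$ points, and a union bound proves (i).

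*Proof of (ii).* Fix a unit vector $(a_1,a_2)\in\mathbb R^J\times\mathbb R^I$. The vector $z=B^\sharp a_1$ is $\mathcal F$-measurable. It is constant outside the at most $3s\tau^{-2}$ rows that contain a heavy entry. By (A.5),
$$|z|\le2\epsilon,\qquad\Big|\sum z_i\Big|\le8\epsilon\sqrt q.$$
Apply Lemma B.2 to $z$ and $A_1^\top A_1$, and likewise to $(R^\sharp)^\top a_2$ and $A_2^\top A_2$. Except with probability $CNe^{-q}$, where $C$ is absolute,
$$|A_1B^\sharp a_1+A_2(R^\sharp)^\top a_2|\le C\epsilon\sqrt K.$$

Except with probability $2Ne^{-q}$, every column of $A_1$ and $A_2$ has norm at most $\sqrt K$. Condition on such a value of $Y$, and put
$$F=|A_1B^\flat a_1+A_2(R^\flat)^\top a_2|.$$
This is the norm of a sum of independent centered vectors, one for each entry of $B^\flat$ and $R^\flat$. In the notation of (T4),
$$b\le2\tau\sqrt K,\qquad\mathbb EF^2\le\frac{\omega_n}N\max_i\|A_i\|_{\rm HS}^2,\qquad\sigma^2\le\frac{\omega_n}N\max_i\|A_i\|^2.$$
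Apply (T4) with $\eta=\delta/4$, and note that $\tau r\le n^{1/15-1/8}\to0$.

Finally, take a union bound over a $\delta/4$-net with at most $(12/\delta)^k$ points. The operator norm is at most $(1-\delta/4)^{-1}$ times the maximum over this net. This gives (4.3) with $\gamma_n=O(\epsilon+n^{-1/20})$. $\square$

### A.4. Proof of Proposition 4.4

We use downward induction on $s$. If $s>n^{1/20}$, then $t_s/n\ge3$. So (4.4) holds whenever $\lambda(Z)\le2$, which has probability at least $1-2^{-n/2}$.

For the inductive step, fix the constants in the following order. Put
$$\delta=\theta_0/100,\qquad C_1=1+(2\sqrt D+1)^2.$$
Choose an integer $L\ge4$ so large that, for all $s\ge\log n$,
$$(12/\delta)^{3s}(1+C_0N)e^{-Ls}\le e^{-s}/5.$$
Then choose $A\ge3$ with $LC_1/A\le\delta^2$.

Let $s\le n^{1/20}$, and assume the proposition at level $q=Ls\le n^{1/15}$. Apply Proposition 4.2 so that $k\le3s$. Given $\mathcal F$, the core $Y$ is distributed as a minor of order $4s\le q$. Put
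$$t=t_s/C_1,\qquad\lambda=\lambda(Y)-t/n,\qquad G=G_Y(\lambda),\qquad Q=Q_Y(\lambda).$$
Then $q/t\le\delta^2$ and $t_q/t\le C_1L^{30}$.

The laws of $Q$ and $G$ are permutation invariant. By the induction hypothesis and (4.5), both satisfy the block condition in Proposition 4.3(ii) with
$$K=C_1L^{30}/\theta_1.$$
This constant is large, but it does not depend on $n$ or $s$. Hence $\gamma_n\sqrt K\to0$, and this is what closes the induction.

We use five events:

- the event $\mathcal E$;
- the conclusion of Proposition 4.1 for $Y$ at level $s$;
- Proposition 4.3(i) with $M$ the identity;
- Proposition 4.3(ii) with $r=q$ and $(A_1,A_2)=(Q^{1/2},0)$;
- Proposition 4.3(ii) with $r=q$ and $(A_1,A_2)=(0,G^{1/2})$.

Each contributes at most $e^{-s}/5$ to the exceptional probability. We work on their intersection. Since $t\ge s$, monotonicity gives
$$\Theta_Y(\lambda)\ge\theta_0,\qquad\operatorname{tr}Q\le N,\qquad\operatorname{tr}G\le DN.$$
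Also $\|Q\|\le1+2n/t$ and $\|G\|=n/t$. Thus $2q\|Q\|/N\le5\delta^2$, and (4.3) yields
$$\|B^\top QB\|\le N^{-1}\operatorname{tr}Q+9\delta,\qquad\|RG^{1/2}\|^2\le C_1-1.$$
Since $B^\top B\succeq1-2\delta$,
$$B^\top(1-Q)B-\lambda\succeq\Theta_Y(\lambda)-11\delta\succeq\theta_1.$$
By (4.2), it follows that for every $v$,
$$|Zv|^2-|(Zv)_I|^2-\lambda|v|^2\ge\theta_1|v_J|^2.\tag{A.6}$$
In particular, $\lambda(Z)\ge\lambda(Y)-t/n$.

For the opposite bound, let $v_0$ be a bottom singular vector of $Y$. Testing $Z$ on $(0,v_0)$ gives
$$\lambda(Z)\le\lambda(Y)+|Rv_0|^2\le\lambda(Y)+\|RG^{1/2}\|^2\,\frac tn\le\lambda(Y)+(C_1-1)\frac tn.$$
Hence $|\lambda(Z)-\lambda(Y)|\le t_s/n$ and $\lambda\ge\lambda(Z)-t_s/n$. Substituting the last inequality into (A.6) proves (4.4), since $I\supset I_0$ and $J\supset J_0$. $\square$

## Appendix B. Additional Lemmas and Proofs

**Lemma B.1.** *Let $c$ have at most $N$ independent coordinates distributed as $x_{11}$. Let $M$ be deterministic and symmetric, with $\|M\|=o(N)$ and $\operatorname{tr}|M|=O(N)$. Then $c^\top Mc-N^{-1}\operatorname{tr}M\to0$ in probability, uniformly over such $M$.*

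*Proof.* We have $\|M\|_{\rm HS}^2\le\|M\|\operatorname{tr}|M|=o(N^2)$. The off-diagonal part of $c^\top Mc$ is centered, with variance at most $2\|M\|_{\rm HS}^2/N^2$.

In the diagonal part, truncate $\xi^2$ at a level $K$. The bounded part has variance at most $K^2\|M\|_{\rm HS}^2/N^2$. The centered remainder has $L^1$ norm at most $2N^{-1}\operatorname{tr}|M|\cdot\mathbb E\xi^2\mathbf 1(\xi^2>K)$. Let $n\to\infty$ and then $K\to\infty$. $\square$

The next lemma shows that a bound on the principal blocks of an exchangeable matrix controls its quadratic form on a given vector, with no loss of a logarithm. The separation of the largest coefficients from the rest follows Montgomery-Smith (1990).

**Lemma B.2.** *Let $M$ be a random positive semidefinite $d\times d$ matrix, $d\ge6$, whose law is invariant under permutations of the index set. Let $q\le d$ be a positive integer, and suppose that $\mathbb P(\|M_{SS}\|>K)\le e^{-q}$ whenever $|S|\le q$. Let $z\in\mathbb R^d$ be constant outside a set of size $m\le d/2$. Then, for an absolute constant $C$,*
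$$\mathbb P\Big((z^\top Mz)^{1/2}>C\sqrt K\Big(|z|+q^{-1/2}\Big|\sum_iz_i\Big|\Big)\Big)\le Cde^{-q}.$$

*Proof.* Write $\|z\|_M=(z^\top Mz)^{1/2}$. We may assume that $z$ is constant on $S^c$, where $S=\{1,\dots,m\}$, and that $|z_1|\ge\cdots\ge|z_m|$.

Partition $\{1,\dots,d\}$ into consecutive blocks $S_0,S_1,\dots$ of size $q$, the last possibly shorter. Let $\mathcal B$ be the event that all the corresponding principal blocks of $M$ have norm at most $K$. Then $\mathbb P(\mathcal B^c)\le de^{-q}$. On $\mathcal B$,
$$\max_iM_{ii}\le K,\qquad\|M\|\le2Kd/q.$$

Place $z_1,\dots,z_m$ at uniformly random distinct positions in $S^c$, independently of $M$, and call the resulting vector $z'$. Then
$$z=(z\mathbf 1_S-z')+(z'-\mathbb Ez')+\frac{\sum_iz_i}{d-m}\,\mathbf 1_{S^c}.$$
On $\mathcal B$, the last term has $M$-norm at most $2\sqrt{K/q}\,|\sum z_i|$. The covariance matrix of $z'$ is at most $3|z|^2/d$ times the identity. So, given $M$ in $\mathcal B$, the middle term has $M$-norm at most $\sqrt{6K}\,|z|$ with probability at least $1/2$. Therefore, for $x>0$,
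$$\mathbb P\Big(\mathcal B,\ \|z\|_M>x+\sqrt{6K}\,|z|+2\sqrt{K/q}\,\Big|\sum z_i\Big|\Big)\le2\,\mathbb P\big(\|z\mathbf 1_S-z'\|_M>x\big).\tag{B.1}$$

Let $\varepsilon_l$ be independent random signs, independent of $M$, and let $e_l$ be the coordinate vectors. By permutation invariance, $\|z\mathbf 1_S-z'\|_M$ has the law of $\|\sum_{l\le m}\varepsilon_lz_l(e_l-e_{m+l})\|_M$. So the right side of (B.1) is at most
$$4\,\mathbb P\Big(\Big\|\sum_{l\le m}\varepsilon_lz_le_l\Big\|_M>x/2\Big).$$

On $\mathcal B$, the terms with $l\le q$ contribute at most $\sqrt K\,|z|$. The $M$-norm $F$ of the remaining terms is a convex function of the signs, with $\mathbb E_\varepsilon F^2\le K|z|^2$. By the triangle and Cauchy–Schwarz inequalities over the blocks, its squared Lipschitz constant is at most
$$K\sum_{j\ge1}\max_{l\in S_j\cap S}z_l^2\le K|z|^2/q.$$
Here we bounded the maximum over each block by the average over the preceding block. By (T3), $F\le(\sqrt2+4)\sqrt K\,|z|$ except with conditional probability $4e^{-q}$. Taking $x=13\sqrt K\,|z|$ in (B.1) completes the proof. $\square$
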